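\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Einfty}{\mathbb{E}_\infty}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{Spherical Witt vectors from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nikolaus and Yakerson that the
spherical Witt vectors of a perfect $\FF_p$-algebra $R$ are the completion of
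$\Ss[R]$ at $I=\fib(\Ss[R]\to R)$. We compute the $\FF_p$-homology of this
completion by completing the exact sequence $0\to J\to\FF_p[R]\to R\to 0$.
The argument does not presuppose that spherical Witt vectors exist, and it
needs neither cosimplicial resolutions nor the convergence of the Adams tower.
We also recover the description of $p$-complete modules and the universal
property as an $\Einfty$-ring.
\end{abstract}

\maketitle

The ring $\W(R)$ of $p$-typical Witt vectors of a perfect $\FF_p$-algebra $R$
is easier to recognize than to write down: it is the only $p$-complete,
$p$-torsion free commutative ring whose reduction mod $p$ is $R$. Cuntz and
Deninger found a construction that avoids the Witt polynomials. They complete
the monoid ring $\Z[R]$ of $(R,\cdot)$ at the kernel of $\Z[R]\to R$ and check
directly that the result has these properties \cite[Theorem 1]{CD}.

Lurie's spherical Witt vectors are recognized in the same way. By a
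\emph{spherical lift} of a perfect $\FF_p$-algebra $Q$ we mean a connective
$p$-complete $\Einfty$-ring $C$ with an identification
$\FF_p\otimes C\simeq Q$. Spherical lifts are unique in the following sense
(\cite[Example 5.2.7]{Lurie}, \cite[Theorem 2.1 and Proposition 2.2]{BSY}):
if $C$ and $C'$ are spherical lifts of $Q$ and $Q'$, then taking homology gives
an equivalence
\begin{equation}\label{unique}
\Map_{\Einfty}(C,C')\xrightarrow{\ \simeq\ }\Hom_{\mathrm{Ring}}(Q,Q').
\tag{U}
\end{equation}
The spherical lift of $R$ is denoted $\Ss_{\W(R)}$. Since $\Ss[R]^\wedge_p$ is
a spherical lift of the perfect ring $\FF_p[R]$, the surjection
$\FF_p[R]\to R$ determines a map $\Ss[R]\to\Ss_{\W(R)}$, the
\emph{multiplicative lift}. Nikolaus and Yakerson showed that this map is a
completion \cite[Theorem 1]{NY}. We give a simpler proof of their theorem, in
the following form.

\begin{thm}\label{main}
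Let $R$ be a perfect $\FF_p$-algebra and $I=\fib(\Ss[R]\to R)$. Then
$\Ss[R]^\wedge_I$ is connective and $p$-complete, and on $\FF_p$-homology the
map $\Ss[R]\to\Ss[R]^\wedge_I$ is the surjection $\FF_p[R]\to R$.
Consequently the multiplicative lift induces a canonical equivalence of
$\Einfty$-rings
\[
\Ss[R]^\wedge_I\simeq\Ss_{\W(R)}.
\]
\end{thm}

The completion is the one used in \cite{NY}. Write $A=\Ss[R]$, let $I^n$ be the
$n$-th tensor power of $I$ over $A$, and for an $A$-module $M$ put
\[
I^nM=I^n\otimes_AM,\qquad M^\wedge_I=\varprojlim_n M/I^nM .
\]
This is an exact functor of $M$. The $A/I^n$ form a tower of
$\Einfty$-algebras over $A$ (see \cite[Section 2]{HS}), which gives
$A^\wedge_I$ its ring structure.

The idea is to complete the sequence
\[
0\longrightarrow J\longrightarrow\FF_p[R]\longrightarrow R\longrightarrow0 .
\]
The left term becomes zero, because it is built from telescopes of elements
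that vanish in $R$. The right term does not change. The middle term becomes
the homology of $\Ss[R]^\wedge_I$, which is therefore $R$.

The proof in \cite{NY} starts instead from the ring $\Ss_{\W(R)}$, already
constructed by obstruction theory. It shows that
$\Ss[R]^\wedge_p\to\Ss_{\W(R)}$ is a $p$-complete homological epimorphism,
using that perfect animated rings are discrete. It then rewrites the completion
as the limit of an Amitsur complex, identifies that complex with the Adams
resolution of $\Ss_{\W(R)}$, and applies Bousfield's convergence theorem
\cite[Theorem 6.6]{Bousfield}. We replace these steps by two elementary lemmas,
whose only outside input is that the spectrum $\FF_p$ has finite skeleta. As
with Cuntz and Deninger, the existence of the lift comes out of the proof. The
statement \eqref{unique} serves only to identify the result with $\Ss_{\W(R)}$.

Perfectness enters through Lemma~\ref{telescope}, a variant of the
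Tor-independence of perfect rings, which also underlies \cite{NY}. We prove it
by the telescope argument of Bhatt and Scholze \cite[Lemma 3.16]{BS}, which goes
back to Aberbach and Hochster \cite{AH}. Closely related is the work of
Hebestreit and Scholze \cite[Theorem B]{HS} on the same tower for an idempotent
ideal of $\pi_0A$. In our situation the ideal is idempotent only modulo $p$.

The same two lemmas also give the description of modules from
\cite[Theorem 2]{NY}. We write $\hotimes$ for the $p$-completed tensor product
and $d_{r,s}=[r]+[s]-[r+s]\in\Z[R]$ for $r,s\in R$.

\begin{thm}\label{modules}
Restriction from $p$-complete $\Ss_{\W(R)}$-modules to $\Ss[R]$-modules is
fully faithful, and $M^\wedge_I\simeq\Ss_{\W(R)}\hotimes_{\Ss[R]}M$ for every
bounded below $\Ss[R]$-module $M$. Consider the following conditions on a
$p$-complete $\Ss[R]$-module $M$:
\begin{enumerate}
\item\label{c1} $M$ is restricted from a $p$-complete $\Ss_{\W(R)}$-module;
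\item\label{c2} the map $M\to M^\wedge_I$ is an equivalence;
\item\label{c3} $M$ is local for the maps inverted by $R\otimes_{\Ss[R]}-$;
\item\label{c4} every $d_{r,s}$ annihilates $H_*(M;\FF_p)$;
\item\label{c5} every $d_{r,s}$ acts as $p$ times an endomorphism of the
spectrum $M$;
\item\label{c6} every $d_{r,s}$ acts as $p$ times an endomorphism of the graded
group $\pi_*M$;
\item\label{c7} every $d_{r,s}$ annihilates the kernel and the cokernel of $p$
on $\pi_*M$;
\item\label{c8} every $\pi_nM$ satisfies \eqref{c1}.
\end{enumerate}
Then \eqref{c1} is equivalent to each of \eqref{c5}--\eqref{c8}, and
$\eqref{c2}\Rightarrow\eqref{c3}\Rightarrow\eqref{c1}\Rightarrow\eqref{c4}$.
For bounded below $M$ all eight conditions are equivalent.
\end{thm}

One can also define $\Ss_{\W(R)}$ by a universal property, as Antieau does
\cite{Antieau}. We verify this property for the completion along the lines
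sketched in the introduction of \cite{NY}.

\begin{cor}\label{universal}
For every $p$-complete $\Einfty$-ring $C$, the functor $\pi_0(-)/p$ induces an
equivalence
\[
\Map_{\Einfty}(\Ss[R]^\wedge_I,C)\simeq\Hom_{\mathrm{Ring}}(R,\pi_0C/p).
\]
\end{cor}

The proof of the corollary does not use \eqref{unique}, and in fact reproves it.
So obstruction theory can be avoided altogether.

\section{Proofs of the Statements}

Tensor products are derived, and taken over $\Ss$ unless indicated. We fix the
notation
\[
A=\Ss[R],\qquad B=A^\wedge_I,\qquad P=\FF_p\otimes A=\FF_p[R],\qquad
J=\ker(P\to R).
\]
Ordinary modules over $\pi_0A=\Z[R]$ are regarded as discrete $A$-modules. The
first lemma collects formal properties of completion.

\begin{lem}\label{formal}
Let $M$ be an $A$-module.
\begin{enumerate}
\item[(a)] $M^\wedge_I$ is $p$-complete, and it is connective if $M$ is.
\item[(b)] If $R\otimes_AM=0$, then $M^\wedge_I=0$.
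\item[(c)] If $M$ is an $R$-module, then $M\to M^\wedge_I$ is an equivalence.
\item[(d)] If $M$ is bounded below, then
$\FF_p\otimes M^\wedge_I\to(\FF_p\otimes M)^\wedge_I$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The cofibre sequences $I^{n+1}M\to I^nM\to R\otimes_AI^nM$ show that the tower
$M/I^nM$, which starts with $0$, has successive fibres $R\otimes_AI^nM$. This
gives (b). These fibres are $\FF_p$-modules, so the limit is $p$-complete. Since
$\pi_0A\to R$ is onto, $I$ is connective. Hence for connective $M$ the fibres
are connective, the stages are connective, and the transition maps are onto on
$\pi_0$. The Milnor sequence now gives (a).

In (c), each $I^nM$ is an $R$-module, so $I^nM\to R\otimes_AI^nM$ has a
retraction. Thus all the maps $I^{n+1}M\to I^nM$ are null, and
$\varprojlim I^nM=0$.

In (d) we may take $M$ connective. By Serre's theorem that the stable stems are
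finitely generated, for each $k$ there is a cofibre sequence $F\to\FF_p\to F'$
with $F$ finite and $F'$ $k$-connective. The map
$X\otimes M^\wedge_I\to(X\otimes M)^\wedge_I$ is an equivalence for $X=F$, and
for $X=F'$ both sides are $k$-connective by (a). So for $X=\FF_p$ its cofibre is
$k$-connective for every $k$.
\end{proof}

\begin{lem}\label{telescope}
We have $R\otimes_AJ=0$.
\end{lem}

\begin{proof}
The ring $P$ is perfect, as its Frobenius is the linear map $[r]\mapsto[r^p]$,
and $J$ is closed under $p$-th roots. Consider the ideals $\fa\subseteq J$ of
$P$ that are closed under $p$-th roots and satisfy $R\otimes_A\fa=0$. These
include the zero ideal and are closed under unions of chains, so there is a
maximal one, $\fa$. We show that it contains any given $f\in J$.

Put $f_n=f^{1/p^n}\in J$. The ring $Q=P/\fa$ is perfect, and its ideal
$\fb=\bigcup_nf_nQ$ is closed under $p$-th roots. Multiplication by $f_n$ on the
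$n$-th term, for $n\geqslant0$, defines a surjection
\[
\varinjlim\Big(Q\xrightarrow{\,f_1^{p-1}\,}Q\xrightarrow{\,f_2^{p-1}\,}Q
\longrightarrow\cdots\Big)\longrightarrow\fb .
\]
It is also injective: if $f_nx=0$, then $(f_{n+1}x)^p=0$, so $f_{n+1}x=0$ and
$x$ dies in the next term. Each transition map is multiplication by an element
of $\pi_0A$ that maps to zero in $R$, so it becomes null after applying
$R\otimes_A-$. Hence $R\otimes_A\fb=0$. The preimage of $\fb$ in $P$ is an
extension of $\fb$ by $\fa$, so it is again one of the ideals under
consideration. By maximality it equals $\fa$, and so $f\in\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{formal}(a), $B$ is connective and $p$-complete. Complete the fibre
sequence of $A$-modules $J\to P\to R$. Lemma~\ref{telescope} and
Lemma~\ref{formal}(b) give $J^\wedge_I=0$. Together with (d) and (c) this yields
equivalences
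\[
\FF_p\otimes B\xrightarrow{\ \simeq\ }P^\wedge_I\xrightarrow{\ \simeq\ }
R^\wedge_I\xleftarrow{\ \simeq\ }R ,
\]
compatible with the maps from $P$. So $\FF_p\otimes B$ is discrete, and the ring
map $P\to\FF_p\otimes B$ is onto with kernel $J$. This proves the first
assertion.

In particular $B$ is a spherical lift of $R$, so by \eqref{unique} there is an
essentially unique equivalence $B\simeq\Ss_{\W(R)}$ inducing the identity of
$R$. Its composite with $A\to B$ induces $P\to R$ on homology, and is therefore
the multiplicative lift.
\end{proof}

\begin{remark}
We used only that $A$ is a connective $\Einfty$-ring, that $\FF_p\otimes A$ is
a discrete perfect ring, and that $\pi_0A$ surjects onto the perfect ring $R$.
So the proof covers Schlank's variant recorded in \cite{NY}, where $(R,\cdot)$
is replaced by a uniquely $p$-divisible commutative monoid whose monoid ring
surjects onto $R$. It also works over $\Z$ in place of $\Ss$, where (d) is
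immediate, and gives the derived form of the theorem of Cuntz and Deninger.
\end{remark}

The remaining proofs concern the ring $B$ and use only the first assertion of
Theorem~\ref{main}. Recall that a homology equivalence (with $\FF_p$
coefficients) between bounded below $p$-complete spectra is an equivalence.

\begin{proof}[Proof of Theorem \ref{modules}]
Let $K=\fib(A\to B)$. It is $(-1)$-connective, and $\FF_p\otimes K\simeq J$. The
$\FF_p$-module $K\otimes_AR$ is a retract of
$\FF_p\otimes K\otimes_AR\simeq J\otimes_AR=0$. Hence $K\otimes_A-$ kills all
$R$-modules. For an $A$-module $M$ we write $M'=B\hotimes_AM$.

Since $\FF_p\otimes B=R$ and hence $\pi_0B/p=R$, condition \eqref{c1} implies
\eqref{c4} and \eqref{c5}. The implications
$\eqref{c5}\Rightarrow\eqref{c6}\Rightarrow\eqref{c7}$ are clear.

$\eqref{c7}\Rightarrow\eqref{c1}$: we use a Postnikov argument, as in
\cite{NY,HS}. Let $N$ be the cofibre of $p$ on $M$. The $d_{r,s}$ generate the
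kernel of $\Z[R]\to R$, so each $\pi_nN$ is an extension of two $R$-modules and
is killed by $K\otimes_A-$. By extensions and a colimit, so is each
$\tau_{\leqslant n}N$. Thus $K\otimes_AN\simeq K\otimes_A\tau_{>n}N$ is
$n$-connective for every $n$, hence zero. This says that $M\to M'$ is an
equivalence.

In particular, the unit of the adjunction between $B\hotimes_A-$ and restriction
is an equivalence on restricted modules. Since restriction is conservative, the
counit is an equivalence, and restriction is fully faithful. We also get
$\eqref{c1}\Leftrightarrow\eqref{c8}$, because the groups $\pi_nM$ are
$p$-complete as spectra and \eqref{c7} is a condition on each of them
separately.

Next let $M$ be any $A$-module. The functor $R\otimes_A-$ kills $K$ and inverts
$p$-adic equivalences, so it inverts $M\to M'$. Therefore
$M^\wedge_I\simeq(M')^\wedge_I$ by Lemma~\ref{formal}(b). If $M$ is bounded
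below, then so is $M'$. As $\FF_p\otimes M'$ is an $R$-module, the map
$M'\to(M')^\wedge_I$ is then a homology equivalence by (c) and (d), and an
equivalence by (a). This identifies $M\to M^\wedge_I$ with $M\to M'$.

$\eqref{c2}\Rightarrow\eqref{c3}$: $R$-modules are local, and $M^\wedge_I$ is a
limit of iterated extensions of $R$-modules.

$\eqref{c3}\Rightarrow\eqref{c1}$: by locality $M\to M'$ has a retraction, and
\eqref{c7} passes to retracts.

$\eqref{c4}\Rightarrow\eqref{c2}$ for bounded below $M$: the module
$\FF_p\otimes M$ satisfies \eqref{c7}, so it is its own completion by what we
have just shown. By Lemma~\ref{formal}(d) the map $M\to M^\wedge_I$ is a
homology equivalence, and by (a) it is an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
Let $\varphi$ be the $p$-th power map, a natural endomorphism of
$\Einfty$-monoids. We use the following fact \cite[Proposition 2.9]{Antieau}:
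for $p$-complete $C$, the map of multiplicative monoids
$\Omega^\infty C\to\pi_0C/p$ becomes an equivalence after taking inverse limits
along $\varphi$. As $\varphi$ is invertible on $(R,\cdot)$, maps from
$(R,\cdot)$ to an $\Einfty$-monoid $X$ are the same as maps to
$\varprojlim_\varphi X$. Hence $\Map_{\Einfty}(A,C)$ is the set of monoid maps
$R\to\pi_0C/p$.

The fibre of $\Map_{\Einfty}(B,C)\to\Map_{\Einfty}(A,C)$ over such a map $g$ is
the space of $C$-algebra maps $B\hotimes_AC\to C$. If $g$ is additive, then the
$A$-module $C$ satisfies \eqref{c7}, so $C\simeq B\hotimes_AC$ and the fibre is
contractible. Otherwise the fibre is empty, since $\pi_0B/p=R$. This proves the
corollary.

Finally, if $C$ is any spherical lift of $R$, then $\pi_0C/p=R$, and the
identity of $R$ gives a map $B\to C$. It is a homology equivalence, hence an
equivalence. Thus every spherical lift is one of our completions, and
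\eqref{unique} is a special case of the corollary.
\end{proof}

\end{document}
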